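\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
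\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Span}{span}

\title[Biexactness of amalgamated free products]{A Criterion for Biexactness of Amalgamated Free Product von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the amalgamated free product of a family of von Neumann algebras $M_i$ over an injective subalgebra $B$ with expectation. We prove that $M$ is biexact relative to $\{M_i\}$ if and only if every $M_i$ is weakly exact. No trace and no countability assumption is needed. When $M$ is separable, we show that it is biexact relative to $B$ if and only if every $M_i$ is, and we give a necessary and sufficient condition for $M$ to be biexact. The condition holds for acylindrical amalgams of biexact algebras, and for groups it can be read off from functions on the amalgamated subgroup. These results come from a characterization of the weakly nuclear representations of $M$ that is valid for every amalgam.
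\end{abstract}

\maketitle

\section{Introduction}

Biexact groups originate in Ozawa's work on solid von Neumann algebras \cite{Oz04} and on Kurosh-type rigidity \cite{Oz06}. The theory has a relative form, in which one disregards what happens near a given family of subgroups. One of its basic examples is that an amalgam of exact groups over an amenable subgroup is biexact relative to the free factors \cite[Proposition 15.3.12]{BO08}.

Using the boundary theory of \cite{DKEP23}, Ding and Peterson \cite{DP23} defined biexactness of a von Neumann algebra relative to a boundary piece, and in particular relative to a family of subalgebras. They proved that their notion agrees with Ozawa's for group algebras \cite[Theorem 6.2]{DP23}. They also showed that biexactness, absolute or relative, passes to free products over the scalars \cite[Proposition 6.16]{DP23}.

Amalgamated free products (AFPs) over an injective subalgebra $B$ were taken up by Toyosawa and Yang \cite{TY25}. They proved that an AFP of finitely many weakly exact \emph{tracial} algebras is biexact relative to the free factors. Their proof needs a density property, Condition (A), which they verify in the tracial case and for finite-dimensional $B$. For injective free factors they obtained biexactness relative to $B$, and, in the separable case, biexactness when $B$ is mixing in every factor. Kunnawalkam Elayavalli and Yang \cite[Corollary 1.2]{KEY26} then proved that the AFP of two separable biexact tracial algebras is biexact if $B$ is injective and mixing in both.

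In this paper we remove the trace and replace these sufficient conditions by equivalences. Throughout, $(M_i)_{i\in I}$ is a nonempty family of von Neumann algebras containing a common unital von Neumann subalgebra $B$ with faithful normal conditional expectations, and
\[M=\overline{\ast}_{B,\,i\in I}\,M_i\]
is their AFP. Separable means having separable predual, and $I$ is taken countable in that case. Our first main result has no hypothesis on the type or size of the $M_i$, or on $I$.

\begin{thm}\label{thm:main}
If $B$ is injective, the following are equivalent:
\begin{enumerate}
\item every $M_i$ is weakly exact;
\item $M$ is biexact relative to $\{M_i\}_{i\in I}$;
\item $M$ is biexact relative to the family consisting of $B$ and the non-injective $M_i$.
\end{enumerate}
\end{thm}

This contains \cite[Corollary 1.2 and Theorem 1.3]{TY25}. It cannot be obtained by verifying Condition (A) in general, because that condition already fails for $B=\B(\ell^2)$ (Example~\ref{ex:condA}). In the separable case we can also treat all intermediate boundary pieces.

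\begin{thm}\label{thm:pieces}
Suppose that $M$ is separable and $B$ is injective. For each $i$, let $\X_i$ be an $M_i$-boundary piece containing $e_B$, and let $\X$ be the $M$-boundary piece generated by the $\X_i$. Then $M$ is biexact relative to $\X$ if and only if each $M_i$ is biexact relative to $\X_i$.

In particular, $M$ is biexact relative to $B$ if and only if every $M_i$ is. This is the case when all $M_i$ are biexact.
\end{thm}

Both theorems rest on our second main result, in which $B$ is arbitrary.

\begin{defn}\label{def:pp}
Let $M\to\cN$ be a normal unital $*$-homomorphism into a von Neumann algebra, suppressed from the notation. A \emph{ping-pong system} in $\cN$ is a family $(a_i)_{i\in I}$ of positive elements of $B'\cap\cN$ such that $\sum_i a_i\le1$ and, for every $i$,
\[\sum_k x_k(1-a_i)x_k^*\le 1\quad\text{whenever } x_1,\dots,x_n\in M_i \text{ satisfy } \sum_k x_ke_Bx_k^*\le1 .\]
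\end{defn}

For a group amalgam $\ast_\Lambda\Gamma_i$ and projections $a_i$, this says that the $a_i$ are orthogonal and that $\Gamma_i\setminus\Lambda$ conjugates $1-a_i$ under $a_i$, as in the classical ping-pong lemma.

\begin{thm}\label{thm:nuclear}
A normal unital $*$-homomorphism $M\to\cN$ is weakly nuclear if and only if its restriction to each $M_i$ is weakly nuclear and $\cN$ contains a ping-pong system.
\end{thm}

The model for this theorem is the proof that a group acts amenably on a compactified tree when the vertex stabilizers are amenable \cite[Section 5.2]{BO08}. Hasegawa \cite{Ha19} constructed the C$^*$-algebraic analogue of that compactification for AFPs and studied its nuclearity. Instead of the Toeplitz--Pimsner algebras used in \cite{TY25}, we use a ping-pong system to factor the Poisson semigroup of $M$ through modules induced from $B$ and the $M_i$. The weights come from the construction of Pytlik and Szwarc \cite{PS86}, and cutting words at a variable position goes back to Dykema \cite{Dy04}. Our factorization is an identity of normal maps on all of $M$, and it does not require the $a_i$ to be projections. For this reason it can be applied in a bidual.

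The third main result decides when $M$ is biexact. To a boundary piece $\X$ we attach a von Neumann algebra $\cC_\X(M)$, the bidual form of the small-at-infinity boundary modulo $\X$ (Section~\ref{sec:corona}). We omit the subscript when $\X=\K(L^2M)$.

\begin{thm}\label{thm:char}
Let $M$ be separable, let $B$ be arbitrary, and let $\X$ be any $M$-boundary piece. Then $M$ is biexact relative to $\X$ if and only if
\begin{enumerate}
\item[(a)] each $M_i$ is weakly exact and $M_i\to\cC_\X(M)$ is weakly nuclear, and
\item[(b)] $\cC_\X(M)$ contains a ping-pong system.
\end{enumerate}
Condition \textup{(b)} is automatic if $e_B\in\X$. If $B$ is injective, then $M$ is biexact if and only if every $M_i$ is biexact and $\cC(M)$ contains a ping-pong system.
\end{thm}

We verify (b) for \emph{acylindrical} amalgams (Definition~\ref{def:acyl}). For groups, these include the amalgams in which all sufficiently long paths of the Bass--Serre tree have finite stabilizers.

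\begin{corollary}\label{cor:acyl}
Suppose that $M$ is separable, $B$ is injective, and the amalgam is acylindrical; for instance, suppose that $B$ is mixing in all but at most one of the $M_i$. Then $M$ is biexact if and only if every $M_i$ is biexact.
\end{corollary}

This extends \cite[Corollary 1.8]{TY25} and \cite[Corollary 1.2]{KEY26}. For example, identify $B=L\langle sts^{-1}t^{-1}\rangle\subset L\mathbb F_2$, where $s,t$ are free generators, with a Cartan subalgebra of the injective type III$_1$ factor $R_\infty$. Then $L\mathbb F_2\,\overline\ast_B\,R_\infty$ is biexact, although it has no trace and $B$ is mixing on one side only.

For groups, (b) is equivalent to a condition that involves each inclusion $\Lambda<\Gamma_i$ separately, coupled by one inequality on $\Lambda$.

\begin{corollary}\label{cor:groups}
Let $\Gamma=\ast_\Lambda\Gamma_i$ be an amalgam of countably many countable groups over an amenable subgroup $\Lambda$. Then $\Gamma$ is biexact if and only if every $\Gamma_i$ is biexact and there are functions $d_i\colon\Gamma\to[0,1]$, vanishing off $\Lambda$, such that $\sum_i(1-d_i)\le1$ on $\Lambda$ and, for every $i$,
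\begin{enumerate}
\item[(i)] $d_i(s\gamma t)-d_i(\gamma)\to0$ as $\gamma\to\infty$ in $\Lambda$, for all $s,t\in\Lambda$;
\item[(ii)] $\limsup_{\Gamma_i\ni x\to\infty}\sum_k d_i(s_k^{-1}xt_k)\le1$ for all finite families $s_k,t_k\in\Gamma_i$ with the cosets $s_k\Lambda$ distinct.
\end{enumerate}
\end{corollary}

Neither acylindricity nor solidity can replace (b). The amalgam $\Z^2\rtimes\mathrm{SL}_2(\Z)$ is biexact \cite{Oz09} without being acylindrical. Wang's wreath products over free groups \cite[Theorem 1.1]{Wa26} are amalgams of amenable groups that have solid von Neumann algebras and are not biexact.

Two limitations remain. Theorems~\ref{thm:pieces} and~\ref{thm:char} need separability, because they use a bidual criterion known only in that case. For non-injective $B$, we do not reduce (a) to a property of the individual $M_i$. Example~\ref{ex:double} shows that their biexactness is then insufficient, even for a mixing amalgam.

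\section{Amalgamated free products and induced modules}

Inner products are linear in the second variable. For a set $\cD$ of vectors, $[\cD]$ denotes its closed linear span, or the projection onto it.

\subsection{Amalgamated free products}

We refer to \cite[Section 2]{TY25} for the construction of $M$ without $\sigma$-finiteness. Let $E\colon M\to B$ and $E_i\colon M\to M_i$ be the canonical expectations, with Jones projections $e_B,e_i\in\B(L^2M)$, and put $M_i^o=M_i\cap\ker E$.

A \emph{word} is a finite sequence $w=(i_1,\dots,i_n)$ in $I$ with $i_k\ne i_{k+1}$. We write $|w|=n$ and $M_w^o=\Span M_{i_1}^o\cdots M_{i_n}^o$. The empty word, for which $M^o_\emptyset=B$, neither begins nor ends with any letter. The $*$-algebra $M_\alg=\sum_wM_w^o$ is ultraweakly dense in $M$. Distinct $M_w^o$ are $E$-orthogonal, and $L^2M=\bigoplus_w[M_w^oL^2B]$.

Let $N_i=\langle M_i,e_B\rangle\subset\B(L^2M_i)$ be the basic construction; it is injective if $B$ is. The action on the first tensor leg gives a representation $\lambda_i\colon N_i\to\B(L^2M)$. It extends the action of $M_i$, and $\lambda_i(T)$ agrees with $T$ on the reducing subspace $L^2M_i$. The operator $P_i=1-\lambda_i(e_B)$ is the projection onto the words that begin with $i$. Away from $L^2M_i$, left and right actions take place on different legs. Hence, viewing $T$ as an element of $e_i\B(L^2M)e_i$,
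\begin{equation}\label{eq:comm}
[\lambda_i(T),JyJ]=\delta_{ij}\,[T,JyJ]\in e_i\B(L^2M)e_i\qquad(T\in N_i,\ y\in M_j);
\end{equation}
see the proof of \cite[Proposition 4.14]{TY25}.

The $P_i$ form a ping-pong system in $\B(L^2M)$. The image of a ping-pong system under an $M$-bimodular u.c.p.\ map is again a ping-pong system.

For $0<t<1$, \cite[Theorem 3.8]{BD01} gives a normal u.c.p.\ map $\Phi_t\colon M\to M$ with $\Phi_t(y)=t^{|w|}y$ for $y\in M^o_w$. For $x\in M$ and $\xi\in L^2B$, the vector $\Phi_t(x)\xi$ is obtained from $x\xi$ by multiplying its $w$-component by $t^{|w|}$. Since $L^2B$ is cyclic for $M'$, it follows that $\Phi_t(x)\to x$ strongly as $t\to1$.

\subsection{Induced modules}

Let $Q$ be $B$ or one of the $M_i$, with expectation $E_Q$. Let $\cH$ be a normal left $Q$-module and $Y\subset M$ a subspace with $YQ\subset Y$. The Hilbert space $Y\otimes_Q\cH$ is defined by
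\[\langle y\otimes\xi,z\otimes\eta\rangle=\langle\xi,E_Q(y^*z)\eta\rangle,\]
and we put $L_y\xi=y\otimes\xi$. The space $M\otimes_Q\cH=M_\alg\otimes_Q\cH$ is a normal left $M$-module. For a normal left $M$-module $\cK$,
\begin{equation}\label{eq:components}
M\otimes_B\cK=\bigoplus_w M_w^o\otimes_B\cK,\qquad M\otimes_{M_i}\cK=\bigoplus_{w\text{ not ending with }i}M_w^o\otimes_B\cK .
\end{equation}
For the second identity, let $y\in M^o_w$ and $z\in M^o_{w'}$, with neither word ending with $i$. Then $E((yx)^*z)=0$ for all $x\in M_i^o$, so $E_i(y^*z)=E(y^*z)$.

A finite family $(y_k)$ in $Y$ is \emph{$Q$-Bessel} if $\|[E_Q(y_k^*y_l)]_{k,l}\|\le1$. This implies $\sum_kL_{y_k}L_{y_k}^*\le1$. For $Q=B$ we just say \emph{Bessel}; these are the families in Definition~\ref{def:pp}.

Given a finite set $F\subset Y$ and $\varepsilon>0$, let $G=[E_Q(y^*z)]_{y,z\in F}$. The entries of the row $(y)_{y\in F}(G+\varepsilon)^{-1/2}$ form a $Q$-Bessel family $(y_k)$ in $Y$, and
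\[\sum_kL_{y_k}L_{y_k}^*=h(h+\varepsilon)^{-1},\qquad\text{where } h=\sum_{y\in F}L_yL_y^* .\]
These operators increase to $1$ as $F$ increases and $\varepsilon$ decreases. We call this net of families the \emph{standard net} in $Y$.

Now let $M\to\cN\subset\B(\cK)$ be a normal unital $*$-homomorphism and $Y\subset M$ a $B$-bimodule. A positive $c\in B'\cap\cN$ is \emph{$Y$-summable} if the sums $\sum_ky_kcy_k^*$, over Bessel families in $Y$, are uniformly bounded.

\begin{lemma}\label{lem:sum}
Let $T\colon\cH\to\cK$ be a bounded $B$-linear operator with $c=TT^*\in\cN$. Then $c$ is $Y$-summable if and only if $y\otimes\zeta\mapsto yT\zeta$ defines a bounded operator $Y\cdot T\colon Y\otimes_B\cH\to\cK$. In that case
\[\Sigma_Y(c):=(Y\cdot T)(Y\cdot T)^*\]
is the least upper bound of the sums $\sum_ky_kcy_k^*$, and is their strong limit along the standard net. It lies in $\cN$ and commutes with every unital $*$-subalgebra $A\subset M$ such that $AY\subset Y$. The map $\Sigma_Y$ is monotone and is additive over finite or infinite sums.
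\end{lemma}

\begin{proof}
If $Y\cdot T$ is bounded, then $\sum_ky_kcy_k^*=(Y\cdot T)(\sum_kL_{y_k}L_{y_k}^*)(Y\cdot T)^*$. This gives summability and both descriptions of $\Sigma_Y(c)$.

Conversely, suppose that the sums have norm at most $C^2$. Let $\zeta=\sum_{y\in F}y\otimes\zeta_y$, let $(y_k)$ be the family attached to $(F,\varepsilon)$, and put $\eta=(G+\varepsilon)^{1/2}(\zeta_y)_y$. As $T$ is $B$-linear, $\sum_yyT\zeta_y=\sum_ky_kT\eta_k$. This vector has norm at most $C\|\eta\|$, and $\|\eta\|\to\|\zeta\|$ as $\varepsilon\to0$.

The commutation holds because $Y\cdot T$ is $A$-linear. Monotonicity and additivity follow from the description as an increasing limit.
\end{proof}

We write $\Sigma_w=\Sigma_{M^o_w}$, and $\Sigma_i$ when $w=(i)$. If $ww'$ is a word, then $M^o_{ww'}\otimes_B\cK=M^o_w\otimes_B(M^o_{w'}\otimes_B\cK)$, and we may apply the lemma to $T=M^o_{w'}\cdot c^{1/2}$. Together with $M_i=B\oplus M_i^o$, this gives
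\begin{equation}\label{eq:fubini}
\Sigma_{ww'}(c)=\Sigma_w(\Sigma_{w'}(c)),\qquad \Sigma_{M_i}(c)=c+\Sigma_i(c),
\end{equation}
whenever the right-hand sides are defined. The second condition in Definition~\ref{def:pp} now reads $\Sigma_{M_i}(1-a_i)\le1$.

\section{Weak exactness and biexactness in the bidual}

\subsection{Nuclear maps}

A c.p.\ map is \emph{factorable} if it is a composition of two c.p.\ maps through a matrix algebra. If it is contractive, the two maps can be chosen contractive. Sums of factorable maps are factorable. A map into an ultraweakly closed operator system $\cS$ is \emph{weakly nuclear} if it is a point-ultraweak limit of contractive factorable maps with values in $\cS$.

On an operator $M$-bimodule $X$, the \emph{$M$-topology} is given by the seminorms
\[T\mapsto\inf\{\omega(a^*a)^{1/2}\|S\|\,\omega(b^*b)^{1/2}: T=a^*Sb,\ a,b\in M,\ S\in X\},\qquad\omega\in M_*^+ .\]
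Its continuous functionals are the $\varphi\in X^*$ for which $x\mapsto\varphi(xT)$ and $x\mapsto\varphi(Tx)$ are normal on $M$ for all $T$ \cite[Theorem 3.7]{Ma00}. An inclusion $M\subset X$ is \emph{$M$-nuclear} if it is a pointwise limit, in this topology, of contractive factorable maps.

By \cite[Theorem 5.1]{DP23}, a von Neumann algebra $M\subset\B(\cH)$ is weakly exact if and only if this inclusion is $M$-nuclear. Weak exactness passes to subalgebras with expectation.

\begin{lemma}[cf.\ {\cite[Lemma 3.1]{TY25}}]\label{lem:inj}
Let $Q$ be a weakly exact von Neumann subalgebra of an injective von Neumann algebra $N$. Let $Q\to\cN$ be a normal unital $*$-homomorphism and $\Psi\colon N\to\cN$ a $Q$-bimodular c.c.p.\ map. There are contractive factorable maps $\theta_\nu\colon Q\to N$ such that $\Psi(\theta_\nu(x))\to\Psi(x)$ ultraweakly for all $x\in Q$.
\end{lemma}

\begin{proof}
Represent $N\subset\B(\cH)$ and take a conditional expectation $\mathbb E\colon\B(\cH)\to N$. For $a,b\in Q$ we have $|\langle\xi,\Psi\mathbb E(a^*Sb)\xi\rangle|\le\|a\xi\|\|S\|\|b\xi\|$. So $\Psi\mathbb E$ is continuous from the $Q$-topology to the weak operator topology. Compose $\mathbb E$ with the maps that approximate $Q\subset\B(\cH)$.
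\end{proof}

Let $p_0\in M^{**}\subset\B(L^2M)^{**}$ be the central projection supporting the normal functionals of $M$. The map $x\mapsto p_0x$ is a normal $*$-homomorphism on $M$.

\begin{lemma}[cf.\ {\cite[Lemma 4.4]{DP23}}]\label{lem:bidual}
Let $X\subset\B(L^2M)$ be a closed operator system that is an $M$-bimodule. If $M\to p_0X^{**}p_0$ is weakly nuclear, then $M\subset X$ is $M$-nuclear.
\end{lemma}

\begin{proof}
Let $\psi\colon\Mat_n\to X^{**}$ be c.c.p. By the bipolar theorem, $\Mat_n(X)_+$ is weak$^*$ dense in $\Mat_n(X^{**})_+$. So there are c.p.\ maps $\psi_\nu\colon\Mat_n\to X$ and elements $t_\nu\in X_+$ with $\psi_\nu\to\psi$ and $t_\nu\to1-\psi(1)$ weak$^*$. Passing to convex combinations, we get $\|\psi_\nu(1)+t_\nu-1\|\to0$. After rescaling, the $\psi_\nu$ are contractive.

As $p_0X^{**}p_0\subset X^{**}$, the map $x\mapsto p_0x$ is therefore a point-weak$^*$ limit of contractive factorable maps $M\to X$. Functionals continuous for the $M$-topology agree at $x$ and $p_0x$. The Hahn--Banach theorem, applied to the convex set of contractive factorable maps, finishes the proof.
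\end{proof}

\subsection{Boundary pieces}\label{sec:corona}

The following facts are in \cite[Sections 3.3 and 5.1]{TY25} and \cite[Section 2.2]{KEY26}. Let $p\in\B(L^2M)^{**}$ be the product of $p_0$ and the corresponding projection for $JMJ$, and put
\[\cB=p\,\B(L^2M)^{**}p,\qquad\iota(T)=pTp,\qquad\cM=\cB\cap\iota(JMJ)' .\]
The projection $p$ commutes with $M$, with $JMJ$ and with Jones projections. These therefore lie in the multiplicative domain of $\iota$, and we omit $\iota$ for them. The map $\iota$ is normal on $M$ and on $JMJ$.

An \emph{$M$-boundary piece} is a hereditary C$^*$-subalgebra $\X\subset\B(L^2M)$ that contains the compact operators and has $M$ and $JMJ$ as multipliers. (Requiring only dense subalgebras of multipliers leads to the same theory.) A family of subalgebras with expectation stands for the boundary piece generated by their Jones projections.

The ultraweak closure of $\iota(\X)$ is a corner $q_\X\cB q_\X$, where $q_\X$ commutes with $M$ and $JMJ$. For $\X=\K(L^2M)$, this projection is central. One has $\K^{\infty,1}_\X(M)=\iota^{-1}(q_\X\cB q_\X)$ and
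\[\bS_\X(M)=\{T\in\B(L^2M):[T,JyJ]\in\K^{\infty,1}_\X(M)\text{ for all }y\in M\}.\]
By normality of $\iota$ on $JMJ$, it suffices to test $y$ in a self-adjoint generating set. The algebra $M$ is \emph{biexact relative to $\X$} if $M\subset\bS_\X(M)$ is $M$-nuclear, and \emph{biexact} if this holds for $\X=\K(L^2M)$. Either property implies weak exactness. We define
\[\cC_\X(M)=q_\X^\perp\cM q_\X^\perp,\]
with the normal $*$-homomorphism $M\ni x\mapsto xq_\X^\perp$.

\begin{lemma}\label{lem:criterion}
A separable von Neumann algebra $M$ is biexact relative to $\X$ if and only if it is weakly exact and $M\to\cC_\X(M)$ is weakly nuclear.
\end{lemma}

\begin{proof}
Put $q=q_\X$ and $\widetilde\bS=\{T\in\cB:[T,JMJ]\subset q\cB q\}$. By \cite[Proposition 5.22]{TY25}, which rests on \cite[Theorem 7.3]{DP23}, $M$ is biexact relative to $\X$ if and only if it is weakly exact and $M\to\widetilde\bS$ is weakly nuclear. We have $q^\perp\widetilde\bS q^\perp=\cC_\X(M)$ and $q\cB q+\cC_\X(M)\subset\widetilde\bS$. If $M$ is weakly exact, then $x\mapsto xq\in q\cB q$ is weakly nuclear by Lemma~\ref{lem:inj}.
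\end{proof}

\section{Relative biexactness of amalgamated free products}

\subsection{Ping-pong systems and weak nuclearity}\label{sec:pp}

Fix a ping-pong system $(a_i)$ in $\cN\subset\B(\cK)$. We may assume $0\notin I$, and we put
\[b_i=1-a_i,\qquad v_0=1-\sum_ia_i,\qquad v_i=1-\Sigma_{M_i}(b_i)=a_i-\Sigma_i(b_i).\]
These operators are positive and commute with $B$, and $v_i$ commutes with $M_i$. For $k\ne j$ we have $v_0\le b_j$ and $v_k\le a_k\le b_j$. By \eqref{eq:fubini} and induction on the length,
\begin{equation}\label{eq:tw}
t_w:=\Sigma_w(b_j)\le a_i\qquad\text{if $w$ begins with $i$ and ends with $j$.}
\end{equation}

Consider the normal $M$-module
\[\cL=\cL^0\oplus\bigoplus_{i\in I}(\cL_i^\bullet\oplus\cL_i^+\oplus\cL_i^-),\qquad\cL^0=\cL^\pm_i=M\otimes_B\cK,\quad\cL_i^\bullet=M\otimes_{M_i}\cK .\]
By \eqref{eq:components}, each summand is a sum of components indexed by words. For groups, $\cL^0$ and the $\cL^\bullet_i$ correspond to the vertices of the subdivided Bass--Serre tree, and the $\cL_i^\pm$ to its oriented edges.

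Fix $0<\rho<1$ and put $\sigma=(1-\rho^2)^{1/2}$. For $y\in M_w^o$ with $|w|=n$, define
\[R(y\otimes\xi)=\begin{cases}
\rho^{2n}\,yv_0^{1/2}\xi&\text{on }\cL^0,\\
\rho^{2n+1}\,yv_i^{1/2}\xi&\text{on }\cL_i^\bullet,\text{ where $w$ does not end with $i$},\\
\sigma\rho^{2n}\,ya_i^{1/2}\xi&\text{on }\cL_i^+,\text{ if $w$ does not end with $i$},\\
\sigma\rho^{2n-1}\,yb_i^{1/2}\xi&\text{on }\cL_i^-,\text{ if $w$ ends with $i$},
\end{cases}\]
and let $R$ vanish on the other components of $\cL_i^\pm$. By Lemma~\ref{lem:sum} and \eqref{eq:tw}, $R$ is bounded and $B$-linear on each component.

\begin{prop}\label{prop:poisson}
The operator $R\colon\cL\to\cK$ is a coisometry, and $RxR^*=\Phi_{\rho^2}(x)$ for all $x\in M$.
\end{prop}

\begin{proof}
For $i\in I$, let $\Pi_i$ be the projection of $\cL$ onto the components whose word begins with $i$, together with the $\emptyset$-component of $\cL_i^\bullet$. Let $\pi_i^\pm\colon\cL\to\cK$ be the $\emptyset$-coordinate of $\cL_i^\pm$. Let $\Pi_i'$ be the projection onto all components not yet mentioned.

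\smallskip\noindent\emph{Step 1: $R$ is a coisometry, and}
\begin{equation}\label{eq:norms}
R\Pi_iR^*=\rho^2a_i,\qquad R\Pi_i'R^*=b_i .
\end{equation}
We sum the operators $R_\alpha R_\alpha^*$, where $R_\alpha$ is the restriction of $R$ to a component. Let $w$ have length $n\ge1$ and end with $j$. For $k\ne j$, we have $\Sigma_w(v_k)=\Sigma_w(a_k)-t_{wk}$ by \eqref{eq:fubini}. So the components with word $w$ contribute
\[\rho^{4n}\Sigma_w(v_0)+\sum_{k\ne j}\Big(\rho^{4n+2}\big(\Sigma_w(a_k)-t_{wk}\big)+\sigma^2\rho^{4n}\Sigma_w(a_k)\Big)+\sigma^2\rho^{4n-2}t_w .\]
Since $v_0+\sum_{k\ne j}a_k=b_j$, this equals
\[\rho^{4n-2}t_w-\rho^{4n+2}\sum_{k\ne j}t_{wk},\]
and moreover $\sum_{k\ne j}t_{wk}\le t_w$. Thus the sums of $t_w$ over the words of length $n$ beginning with $i$ decrease with $n$. The contributions of all words beginning with $i$ therefore telescope to $\rho^2\Sigma_i(b_i)$.

Adding $\rho^2v_i$ for the $\emptyset$-component of $\cL_i^\bullet$ gives $\rho^2a_i$. The $\emptyset$-components of $\cL_i^+$, $\cL_i^-$ and $\cL^0$ contribute $\sigma^2a_i$, $0$ and $v_0$. The total is $v_0+\sum_ia_i=1$, and \eqref{eq:norms} follows.

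\smallskip\noindent\emph{Step 2: moving the base point.} Let $y\in M^o_w$ with $|w|=n$. In the following formulas $y$ is concatenated without cancellation, so they are immediate from the definition of $R$. If $w$ ends with $i$, then
\begin{equation}\label{eq:F1}
Ry\Pi_i'=\rho^{2n}yR\Pi_i',\qquad Ry(\pi_i^+)^*=0,\qquad Ry(\pi_i^-)^*=\sigma\rho^{2n-1}yb_i^{1/2}.
\end{equation}
If $w$ does not end with $i$, then
\begin{equation}\label{eq:F2}
Ry\Pi_i=\rho^{2n}yR\Pi_i,\qquad Ry(\pi_i^+)^*=\sigma\rho^{2n}ya_i^{1/2},\qquad Ry(\pi_i^-)^*=0 .
\end{equation}
We have $R=R\Pi_i+R\Pi_i'+\sigma a_i^{1/2}\pi_i^+$. Define
\[R_i=\rho^{-1}R\Pi_i+\rho R\Pi_i'+\sigma b_i^{1/2}\pi_i^- .\]
We claim that $R_i$ is $M_i$-linear. It is $B$-linear. If $x\in M_i^o$, then $x$ maps $\Pi_i^\perp\cL$ into $\Pi_i\cL$, so \eqref{eq:F1} gives
\[R_ix\Pi_i^\perp=\rho^{-1}Rx\Pi_i^\perp=\rho xR\Pi_i'+\sigma xb_i^{1/2}\pi_i^-=xR_i\Pi_i^\perp .\]
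Hence $R_i$ is $M_i$-linear on $[M_i\Pi_i^\perp\cL]$. The orthogonal complement of this space is the $\emptyset$-component of $\cL_i^\bullet$. There $R_i=v_i^{1/2}$, which commutes with $M_i$. This proves the claim.

\smallskip\noindent\emph{Step 3: the identity.} We have
\begin{align*}
R-\rho R_i&=\sigma^2R\Pi_i'+\sigma a_i^{1/2}\pi_i^+-\rho\sigma b_i^{1/2}\pi_i^-,\\
R_i-\rho R&=\rho^{-1}\sigma^2R\Pi_i-\rho\sigma a_i^{1/2}\pi_i^++\sigma b_i^{1/2}\pi_i^- .
\end{align*}
Let $y\in M_w^o$ with $|w|=n$. By \eqref{eq:norms}, \eqref{eq:F1} and \eqref{eq:F2},
\begin{align*}
Ry(R-\rho R_i)^*&=\sigma^2\rho^{2n}yb_i-\sigma^2\rho^{2n}yb_i=0&&\text{if $w$ ends with $i$},\\
Ry(R_i-\rho R)^*&=\sigma^2\rho^{2n+1}ya_i-\sigma^2\rho^{2n+1}ya_i=0&&\text{otherwise.}
\end{align*}
So if $w$ does not end with $i$ and $x\in M_i^o$, then
\[RyxR^*=\rho\,RyxR_i^*=\rho\,RyR_i^*x=\rho^2RyR^*x .\]
Since $RbR^*=b$ for $b\in B$, induction gives $RyR^*=\rho^{2|w|}y$ for all $w$ and all $y\in M_w^o$. Thus the normal maps $R(\cdot)R^*$ and $\Phi_{\rho^2}$ agree on $M_\alg$, and hence on $M$.
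\end{proof}

\begin{prop}\label{prop:nuclear}
Let $\cS\subset\cN$ be an ultraweakly closed operator system that is an $M$-bimodule. Suppose that for each pair $(Q,c)$ among
\[(B,v_0),\qquad(M_i,v_i),\qquad(B,a_i),\qquad(B,b_i)\qquad(i\in I)\]
there are factorable maps $\psi_\nu\colon Q\to\cS$ with $\psi_\nu(1)\le c$ and $\psi_\nu(x)\to xc$ ultraweakly for all $x\in Q$. Then $M\to\cS$ is weakly nuclear.
\end{prop}

\begin{proof}
The listed pairs correspond to the summands $\cL^0,\cL_i^\bullet,\cL_i^+,\cL_i^-$. Fix one summand $M\otimes_Q\cK$, with its pair $(Q,c)$, and let $S$ be the restriction of $R$ to it. Then $SL_y\in Mc^{1/2}$ for all $y\in M_\alg$. For $Q=M_i$, this uses that $v_i$ commutes with $M_i$.

Take a $Q$-Bessel family $(y_k)$ in $M_\alg$. Write $SL_{y_k}=z_kc^{1/2}$ with $z_k\in M$, and put $u=\sum_kL_{y_k}L_{y_k}^*$. The maps
\[x\mapsto\sum_{k,l}z_k\,\psi_\nu\big(E_Q(y_k^*xy_l)\big)\,z_l^*\]
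are factorable and take values in $\cS$. Their values at $1$ are at most $\sum_kz_kcz_k^*=SuS^*\le SS^*$. They converge point-ultraweakly to $x\mapsto SuxuS^*$, which converges to $x\mapsto SxS^*$ along the standard net.

The operators $SS^*$ add up to $1$. Summing over finitely many summands and passing to the limit, we find that $x\mapsto RxR^*=\Phi_{\rho^2}(x)$ is weakly nuclear as a map into $\cS$. Now let $\rho\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nuclear}]
Suppose that $M\to\cN$ is weakly nuclear. Then so are its restrictions. Extend the approximating maps to $\B(L^2M)$ by Arveson's theorem, and take a point-ultraweak cluster point. This is a u.c.p.\ map $\B(L^2M)\to\cN$ extending the given $*$-homomorphism, so it is $M$-bimodular. It carries $(P_i)$ to a ping-pong system.

Conversely, for each pair $(Q,c)$, let $\theta_\nu\colon Q\to\cN$ be contractive factorable maps approximating $Q\to\cN$. Apply Proposition~\ref{prop:nuclear} with $\cS=\cN$ and $\psi_\nu=c^{1/2}\theta_\nu(\cdot)c^{1/2}$.
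\end{proof}

As a first consequence we recover Toyosawa's theorem \cite{To25}, in the generality that we need.

\begin{corollary}\label{cor:we}
If every $M_i$ is weakly exact, then so is $M$.
\end{corollary}

\begin{proof}
In $\cN=p_0\B(L^2M)^{**}p_0$, the operators $p_0P_ip_0$ form a ping-pong system. Each map $M_i\to\cN$ is weakly nuclear by Lemma~\ref{lem:inj} with $N=\B(L^2M)$. Apply Theorem~\ref{thm:nuclear} and Lemma~\ref{lem:bidual}.
\end{proof}

\subsection{Relative biexactness: the free factors}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear. Assume (1), and let $\X$ be the boundary piece in (3). Put
\[X=\bS_\X(M),\qquad\cN=p_0\B(L^2M)^{**}p_0,\qquad\cS=p_0X^{**}p_0 .\]
By \eqref{eq:comm}, $X$ contains every $\lambda_i(e_B)$, and it contains $\lambda_i(N_i)$ whenever $M_i$ is not injective. So the ping-pong system $a_i=p_0P_ip_0$ lies in $\cS$. As $\cS$ is an ultraweakly closed $M$-bimodule, it also contains $b_i$, $v_0$ and $v_i$. By Lemma~\ref{lem:bidual}, it suffices to check the hypothesis of Proposition~\ref{prop:nuclear} for each pair $(Q,c)$.

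If $Q$ is injective, it is semidiscrete. We then take $\psi_\nu=\theta_\nu(\cdot)c$, where the contractive factorable maps $\theta_\nu\colon Q\to Q$ converge to the identity.

There remains the pair $(M_i,v_i)$ with $M_i$ not injective. Let $\Theta\colon N_i^{**}\to\cS$ be the normal extension of $T\mapsto p_0\lambda_i(T)p_0$; it is u.c.p.\ and $M_i$-bimodular. Along the standard net in $M_i$, the sums $\sum_kx_ke_Bx_k^*$ form an approximate unit of the C$^*$-algebra $\overline{\Span}\,M_ie_BM_i$. They therefore converge in $N_i^{**}$ to a projection $f$ that commutes with $M_i$, and
\[\Theta(f)=\Sigma_{M_i}(b_i)=1-v_i .\]
The map $\Psi(T)=\Theta(f^\perp Tf^\perp)$ from $N_i$ to $\cS$ is c.c.p.\ and $M_i$-bimodular, with $\Psi(x)=xv_i$ for $x\in M_i$. Since $N_i$ is injective and $M_i$ is weakly exact, Lemma~\ref{lem:inj} provides the required maps $\psi_\nu=\Psi\circ\theta_\nu$.
\end{proof}

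\begin{exmp}\label{ex:condA}
Condition (A) of \cite[Definition 4.11]{TY25}, for an inclusion $B\subset N$, asks that $e_BN$ be dense in $e_B\langle N,e_B\rangle$ for the seminorms $T\mapsto\inf\{\|S\|\,\omega(b^*b)^{1/2}:T=Sb,\ b\in N\}$, where $\omega\in N_*^+$. It fails for $B=\B(\ell^2\mathbb N)$ and $N=B\,\overline\otimes\,L\Z$.

Indeed, $\langle N,e_B\rangle\cong\B(\ell^2\mathbb N\otimes\ell^2\Z)$, with $e_B$ the projection onto $\ell^2\mathbb N\otimes\delta_0$. Let $T=e_BT$ be the partial isometry that sends $\delta_1\otimes\delta_n$ to $\delta_n\otimes\delta_0$ for $n\ge1$ and kills the other basis vectors. Let $\varphi$ be a weak$^*$ cluster point of the functionals
\[\varphi_n(S)=\langle\delta_n\otimes\delta_0,S(\delta_1\otimes\delta_n)\rangle .\]
All the vectors $\delta_1\otimes\delta_n$ induce the same normal state on $N$, so $\varphi$ is continuous. For $x\in N$ we have $\varphi_n(e_Bx)=\langle\delta_n\otimes\delta_{-n},x(\delta_1\otimes\delta_0)\rangle\to0$. But $\varphi(T)=1$.
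\end{exmp}

\subsection{Relative biexactness: general boundary pieces}

From now on $M$ is separable, and $\cB\subset\B(\cK)$ is a faithful normal representation. For a projection $r\in\cB$, put
\[\bar r=[JMJ\,r\cK]\in\cM .\]
It commutes with every $*$-subalgebra of $M$ that commutes with $r$. The use of $\bar e_B$ and $\bar e_i$ to upgrade boundary pieces is due to \cite{DKE24} and was developed in \cite{TY25,KEY26}.

A state $\omega=\omega(e_i\cdot e_i)$ is normal on $M$ and $JMJ$ if and only if it is normal on $M_i$ and $JM_iJ$. So the analogue of $\cB$ for $M_i$ is the corner $e_i\cB e_i$. Given an $M_i$-boundary piece $\X_i\subset e_i\B(L^2M)e_i$, we write $q_i=q_{\X_i}\le e_i$ and $r_i=e_i-q_i$. Then $\cC_{\X_i}(M_i)=r_i\cB r_i\cap(JM_iJ)'$.

\begin{lemma}\label{lem:factors}
Let $\X$ be an $M$-boundary piece and $q=q_\X$.
\begin{enumerate}
\item If $B$ is injective, $q_i\le q$, and $M_i$ is biexact relative to $\X_i$, then $M_i\to\cC_\X(M)$ is weakly nuclear.
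\item If $r_i\le q^\perp$ and $M$ is biexact relative to $\X$, then $M_i$ is biexact relative to $\X_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $y\in M$ we have $e_iJyJe_i=JE_i(y)Je_i$, and $q_i$ commutes with $JM_iJ$. Hence $\bar q_i\perp\bar r_i$, so that $\bar q_i^\perp=\bar e_i^\perp+\bar r_i$. These projections commute with $M_i$. Since $q^\perp\le\bar q_i^\perp$, it suffices to show that $x\mapsto x\bar e_i^\perp$ and $x\mapsto x\bar r_i$ are weakly nuclear maps $M_i\to\cM$.

By \eqref{eq:comm}, the $M_i$-bimodular c.c.p.\ map $T\mapsto\bar e_i^\perp\iota(\lambda_i(T))\bar e_i^\perp$ on $N_i$ takes values in $\cM$. Lemma~\ref{lem:inj} therefore handles the first map.

For the second, the same formula for $e_iJyJe_i$ identifies $\bar r_i\cK$ with $JMJ\otimes_{JM_iJ}r_i\cK$. Hence $T\mapsto1\otimes T$ is a normal $*$-homomorphism $\cC_{\X_i}(M_i)\to\B(\bar r_i\cK)$. Its range commutes with $JMJ$ and with $\cB'$, so it lies in $\cM$. It sends $xr_i$ to $x\bar r_i$, and $x\mapsto xr_i$ is weakly nuclear by Lemma~\ref{lem:criterion}.

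(2) The normal u.c.p.\ map $T\mapsto r_iTr_i$ sends $\cC_\X(M)$ into $\cC_{\X_i}(M_i)$, and it sends $xq^\perp$ to $xr_i$ for $x\in M_i$. Apply Lemma~\ref{lem:criterion} to $M$ and to $M_i$.
\end{proof}

The next lemma shows that a ping-pong system has to be constructed only on $\bar e_B$.

\begin{lemma}\label{lem:local}
Suppose that $q=q_\X$ commutes with $e_B$, and put $g=q^\perp\bar e_B$. Assume that there are positive $c_i\in B'\cap g\cM g$ with $\sum_ic_i\le g$ and $\Sigma_{M_i}(g-c_i)\le1$ for all $i$. Then $\cC_\X(M)$ contains a ping-pong system. In particular, it contains one if $e_B\in\X$.
\end{lemma}

\begin{proof}
Let $S_i=\bar e_B^\perp\iota(\lambda_i(e_B))$. For $y\in M_j$, \eqref{eq:comm} gives $[S_i,JyJ]=\delta_{ij}\bar e_B^\perp[e_B,JyJ]=0$, so $S_i\in\cM$. Also $S_ie_i=\bar e_B^\perp e_B=0$, so $S_i\bar e_i=0$. Since $\bar e_B\le\bar e_i$, the positive element $h_i=S_i\bar e_B^\perp\in B'\cap\cM$ satisfies
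\[h_i=\bar e_i^\perp\iota(\lambda_i(e_B))\bar e_i^\perp,\qquad\text{and hence}\qquad\Sigma_{M_i}(h_i)\le\bar e_i^\perp .\]
The elements $\bar e_B^\perp-h_i=\bar e_B^\perp\iota(P_i)\bar e_B^\perp$ are positive, with sum at most $\bar e_B^\perp$. Therefore the elements
\[a_i=q^\perp(\bar e_B^\perp-h_i)q^\perp+c_i\]
are positive, with sum at most $q^\perp$, and $q^\perp-a_i=q^\perp h_iq^\perp+(g-c_i)$. The positive contraction $\Sigma_{M_i}(g-c_i)$ is supported under both $q^\perp$ and $\bar e_i$, because these projections dominate $g$ and commute with $M_i$. So
\[\Sigma_{M_i}(q^\perp-a_i)\le q^\perp\bar e_i^\perp q^\perp+q^\perp\bar e_iq^\perp=q^\perp .\]
Finally, if $e_B\in\X$, then $e_B\le q$ and $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
Suppose that each $M_i$ is biexact relative to $\X_i$. Then $M$ is weakly exact by Corollary~\ref{cor:we}. The map $M\to\cC_\X(M)$ is weakly nuclear by Lemma~\ref{lem:factors}(1), Lemma~\ref{lem:local} and Theorem~\ref{thm:nuclear}. So Lemma~\ref{lem:criterion} applies.

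For the converse, by Lemma~\ref{lem:factors}(2) it suffices to show that $r_iq_\X=0$. We have $q_\X=\bigvee_j[M\,JMJ\,q_j\cK]$, and $r_i$ commutes with $M_i$ and $JM_iJ$. So we need $r_i\,xJyJ\,q_j=0$ for $x\in M^o_w$ and $y\in M^o_{w'}$, where neither word begins with $i$.

If both words are empty and $j=i$, this follows from $r_iq_i=0$. Otherwise, the operator $x^*Jy^*J\colon\xi\mapsto x^*\xi y$ maps $L^2M_i\ominus L^2B$ into the component of the word $w^{\mathrm{rev}}\,i\,w'$, which is orthogonal to $L^2M_j$. Thus $(e_i-e_B)xJyJe_j=0$. Since $e_B\in\X_i$, we have $r_i\le e_i-e_B$, and the claim follows.
\end{proof}

\section{Upgrading to biexactness}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The equivalence combines Lemma~\ref{lem:criterion}, Corollary~\ref{cor:we} and Theorem~\ref{thm:nuclear}. The statement about $e_B\in\X$ is in Lemma~\ref{lem:local}.

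Now let $B$ be injective, $\X=\K(L^2M)$ and $\X_i=\K(L^2M_i)$. Then $q=q_\X$ is central in $\cB$, so $q_i=qe_i$ and $r_i=q^\perp e_i$. By Lemma~\ref{lem:factors}, biexactness of the $M_i$ implies (a), and biexactness of $M$ implies that of the $M_i$.
\end{proof}

In the rest of the paper, $q=q_{\K(L^2M)}$ and $g=q^\perp\bar e_B$.

\subsection{Acylindrical amalgams}

\begin{defn}\label{def:acyl}
The amalgam is \emph{acylindrical} if there is $k\ge1$ such that, for every word $(i_1,\dots,i_k)$ and all $x_l,y_l\in M^o_{i_l}$,
\[(e_Bx_1Jy_1Je_B)\cdots(e_Bx_kJy_kJe_B)\in\K^{\infty,1}(M).\]
\end{defn}

Equivalently, this product lies in the ideal $q\cB$. If $B$ is mixing in $M_i$ \cite[Definition 5.4]{TY25}, then $e_BxJyJe_B\in q\cB$ for all $x,y\in M_i^o$. So if $B$ is mixing in all but at most one factor, the amalgam is acylindrical with $k=2$.

A group amalgam is acylindrical if $\Lambda\cap s^{-1}\Lambda s$ is finite for all $s$ of syllable length $k$. Indeed, let $x_l$ and $y_l$ be the unitaries of $s_l,t_l\in\Gamma_{i_l}\setminus\Lambda$, and put $s=s_1\cdots s_k$ and $t=t_1\cdots t_k$. The product is then supported on the finite set $\Lambda\cap s^{-1}\Lambda t$. The general case follows by separate ultraweak continuity in $\cB$.

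\begin{proof}[Proof of Corollary~\ref{cor:acyl}]
By Theorem~\ref{thm:char}, it suffices to construct the elements $c_i$ of Lemma~\ref{lem:local}. Put $\fA_i=gM_i^og$, a self-adjoint $B$-bimodule in $g\cM g$. We first claim that
\begin{equation}\label{eq:nilp}
\fA_{i_1}\cdots\fA_{i_k}=0\qquad\text{for every word of length $k$.}
\end{equation}
The projection $\bar e_B$ is the unit of the strong closure of the $*$-algebra $\Span JMJe_BJMJ$. For $x\in M_i^o$ and $y\in M$, we have $e_BxJyJe_B=e_BxJ(E_i(y)-E(y))Je_B$. Therefore, for any subspace $\cD\subset q^\perp e_B\cK$,
\[gx\,[JMJ\,\cD]\subset[JMJ\,\cD_1],\qquad\text{where }\cD_1=[e_Bx\,JM_i^oJ\,e_B\,\cD]\subset q^\perp e_B\cK .\]
Starting from $\cD=q^\perp e_B\cK$ and iterating $k$ times, we reach the zero subspace by acylindricity. This proves \eqref{eq:nilp}.

By Zorn's lemma, choose a maximal family $(c_i)$ of pairwise orthogonal projections in $B'\cap g\cM g$ such that
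\begin{equation}\label{eq:zorn}
\fA_ic_j\cK\subset c_i\cK\qquad(i\ne j).
\end{equation}
We claim that $\fA_i(g-c_i)\cK\subset c_i\cK$ for all $i$. If not, then by \eqref{eq:nilp} there is a longest nonempty word $(i_1,\dots,i_m)$ for which the projection
\[f=[\fA_{i_1}\cdots\fA_{i_m}(g-c_{i_m})\cK]\in B'\cap g\cM g\]
is not dominated by $c_{i_1}$. Let $j\ne i_1$. By maximality of $m$, we have $\fA_jf\cK\subset c_j\cK$. By \eqref{eq:zorn}, we have $\fA_{i_m}\cdots\fA_{i_1}c_j\cK\subset c_{i_m}\cK$, so $f\perp c_j$. Replacing $c_{i_1}$ by $c_{i_1}\vee f$ thus gives a strictly larger family, a contradiction.

Consequently $(g-c_i)x(g-c_i)=E(x)(g-c_i)$ for $x\in M_i$. For a Bessel family $(x_l)$ in $M_i$, it follows that
\[\Big\|\sum_lx_l(g-c_i)x_l^*\Big\|=\big\|[E(x_l^*x_{l'})(g-c_i)]_{l,l'}\big\|\le1 .\qedhere\]
\end{proof}

\subsection{Amalgams of groups}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
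Suppose that $\Gamma$ is biexact. Then so are its subgroups. There is a map $\mu\colon\Gamma\to\operatorname{Prob}(\Gamma)$ with $\|\mu(sxt)-s\mu(x)\|\to0$ as $x\to\infty$, for all $s,t\in\Gamma$ \cite[Definition 15.1.2]{BO08}. Let $A_i$ be the set of elements whose reduced form begins with a letter of $\Gamma_i\setminus\Lambda$. Put $d_i(\gamma)=\mu(\gamma)(\Gamma\setminus A_i)$ for $\gamma\in\Lambda$.

The sets $A_i$ are disjoint and left $\Lambda$-invariant, which gives $\sum_i(1-d_i)\le1$ and (i). In the situation of (ii), the sets $s_k(\Gamma\setminus A_i)$ are disjoint. Hence, as $x\to\infty$,
\[\sum_kd_i(s_k^{-1}xt_k)\le\sum_k\mu(x)\big(s_k(\Gamma\setminus A_i)\big)+o(1)\le1+o(1).\]

Conversely, let $M=L\Gamma$, $M_i=L\Gamma_i$ and $B=L\Lambda$, with canonical unitaries $u_s$. By \cite[Theorem 6.2]{DP23} and Theorem~\ref{thm:char}, it suffices to construct the $c_i$ of Lemma~\ref{lem:local}. Regard $d_i$ as a multiplication operator. By (i), the element $D_i=q^\perp\iota(d_i)\le q^\perp e_B$ commutes with $B$ and $JBJ$. The projections $Ju_tJ\,q^\perp e_B\,Ju_t^*J$, for $t\in\Gamma/\Lambda$, are orthogonal with sum $g$. Hence
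\[\bar D_i=\sum_{t\in\Gamma/\Lambda}Ju_tJ\,D_i\,Ju_t^*J\]
lies in $B'\cap g\cM g$, and the elements $c_i=g-\bar D_i$ are positive with $\sum_ic_i\le g$.

Since $M_i\otimes_B\cK=\bigoplus_{s\in\Gamma_i/\Lambda}u_s\otimes\cK$, it remains to show that $\sum_{s\in\Gamma_i/\Lambda}u_s\bar D_iu_s^*\le1$. A finite partial sum over $s$ and $t$ equals $q^\perp\iota(\phi)$, where
\[\phi(x)=\sum_{s\in F}\sum_{t\in F'}d_i(s^{-1}xt).\]
Here $F\subset\Gamma_i$ and $F'\subset\Gamma$ are finite sets of representatives of distinct left $\Lambda$-cosets.

For a given $x$, each $s$ has at most one $t$ that gives a nonzero term. If $t_0$ occurs in a nonzero term, then $xt_0\in\Gamma_i$, and $t_0^{-1}t\in\Gamma_i$ for every other such $t$. So a nonzero value $\phi(x)$ is one of finitely many sums as in (ii), evaluated at $xt_0$. Therefore $\limsup_{x\to\infty}\phi(x)\le1$, and $q^\perp\iota(\phi)\le1$.
\end{proof}

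Finally, injectivity of $B$ cannot be dropped from Corollary~\ref{cor:acyl}, even when $B$ is mixing in both factors.

\begin{exmp}\label{ex:double}
Wang \cite[Theorem 1.2 and Section 3]{Wa26} constructs a malnormal subgroup $H$ of a finitely generated free group $F$ such that the action of $F$ on $\beta(F/H)\setminus(F/H)$ is not topologically amenable. Let $\Gamma=F\ast_H\bar F$ be the double, where $s\mapsto\bar s$ identifies $F$ with its second copy. Both factors are biexact, and $LH$ is mixing in both.

The map $xH\mapsto x\bar x^{-1}$ is an injection $F/H\to\Gamma$. It is equivariant when $s\in F$ acts on $\Gamma$ by $\gamma\mapsto s\gamma\bar s^{-1}$. If $\Gamma$ were biexact, the left-right action of $\Gamma\times\Gamma$ on $\beta\Gamma\setminus\Gamma$ would be amenable \cite[Proposition 15.2.3]{BO08}. Its restriction to the action of $F$ on $\beta(F/H)\setminus(F/H)$ would then be amenable too. Hence $L\Gamma$ is not biexact.
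\end{exmp}

\end{document}
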